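\documentclass[english,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\DeclareMathOperator{\tr}{tr}
\newcommand{\emp}{\varnothing}
\newcommand{\T}{\mathsf{T}}
\allowdisplaybreaks

\begin{document}

\title{A Classical Secret Key Agreement Problem Whose Feasibility Boundary Is the Tsirelson Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies when Alice and Bob, who observe i.i.d.\ copies of $X$ and $Y$ and discuss in public, can agree on a key that is secret from an eavesdropper who observes copies of $Z$. We answer this question exactly for a family of classical sources indexed by the correlation matrix of a Bell experiment with any number of settings. In these sources $X$ and $Y$ are strings of length at most one, and $Z$ is their concatenation. The secret key capacity is zero if and only if the matrix lies in the set of quantum correlations described by Tsirelson. The Gohari--Anantharam upper bound is zero only on the smaller set of local correlations. For a second family, indexed by graphs, the threshold for key agreement lies between the Shannon capacity of the graph and the projective rank of its complement. The threshold given by the Gohari--Anantharam bound is Shannon's fractional packing number, which can be exponentially larger than the true one. Both results rest on a single-letter converse in which noncommuting positive semidefinite matrices replace the auxiliary random variable. It holds at every blocklength and also rules out one-shot variable-length keys.
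\end{abstract}

\section{Introduction}

In the source model of Maurer~\cite{maurer} and Ahlswede and Csisz\'ar~\cite{ac}, Alice, Bob and Eve observe the components of an i.i.d.\ source $(X^n,Y^n,Z^n)$. Alice and Bob use public discussion to produce a key unknown to Eve. If $Z$ is constant, the key capacity is $I(X;Y)$, and Li and Anantharam~\cite{la} showed that a variable-length key comes within a logarithmic gap of this value from a single sample. If Eve has side information, it is not even known which sources have positive capacity.

Multi-letter conditions for positivity were given by Orlitsky and Wigderson~\cite{ow} and by Gohari, G\"unl\"u and Kramer~\cite{ggk}. They can confirm that the capacity is positive, but no finite check of them confirms that it is zero. To our knowledge, the published proofs of zero capacity for classical sources all exhibit a \emph{separator}, that is, a random variable $J$ given which $X$ and $Y$ are independent. Maurer and Wolf~\cite{mw99} require that Eve can generate $J$ from $Z$. The bound of Gohari and Anantharam~\cite{ga}, which is the best known upper bound on the capacity, requires only that $Z$ be less noisy than $J$. Pauwels, Gisin and Renner~\cite{pgr} recently used the difference between these requirements to prove the existence of bound information, conjectured in~\cite{gw}. Abin and Gohari~\cite{ag}, refining a conjecture of Maurer and Wolf, proposed that the less noisy requirement characterizes zero capacity.

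In this paper, we find the exact boundary of key agreement for sources on which separators give the wrong answer. The sources are classical, and Eve's observation is a function of $(X,Y)$ that hides at most one bit. For a family built from Bell correlations, the boundary is that of the quantum correlations~\cite{tsirelson}, while separators exist only for local correlations. For a family built from graphs, separators give Shannon's upper bound~\cite{shannon} on the zero-error capacity. The true threshold lies between the zero-error capacity itself and a quantum graph parameter. In particular the proposal in~\cite{ag} fails, and by an exponential margin.

The closest earlier work concerns quantum systems. An entangled state with no distillable key was constructed in~\cite{openai}, and that argument was extended in~\cite{blakaj,dbh}, building on~\cite{faisal}. Those proofs write the state as the image of a pure state under local maps and compare Eve's fidelity with the probability of disagreement. Zhu and Wang~\cite{zw} proved that certain quantum channels have zero one-way private capacity by giving the environment unbiased estimators with small variance in place of a simulation. Our converse shares the auxiliary Hilbert space with the former and the use of estimators with the latter. Eve's estimator has the form of a weak value~\cite{aav}, and the matrix inequality behind it is the operator Schwarz inequality~\cite{lr}. Our achievability scheme is the advantage distillation of~\cite{maurer}, with the swapping of blocks used in~\cite{ggk}.

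We do not characterize zero capacity for all sources. We also do not decide whether two classical sources of zero capacity can jointly yield a key~\cite{pa}.

Section~\ref{sec:form} defines the model and the sources. Section~\ref{sec:main} proves the exact characterization for Bell correlations. Section~\ref{sec:graph} treats graphs, and Section~\ref{sec:prod} treats products of sources.

\subsection*{Notation}

Logarithms are to base 2, and $H_{\mathrm b}$ is the binary entropy function. We write $[k]:=\{1,\ldots,k\}$ and $X^n:=(X_1,\ldots,X_n)$. The empty string is $\emp$, and $x\Vert y$ is the concatenation of the strings $x$ and $y$. All matrices are real. We write $M\succeq0$ if $M$ is symmetric and positive semidefinite, and $M^+$ for the Moore--Penrose inverse.

\section{Problem Formulation}\label{sec:form}

A \emph{source} is a probability mass function $p$ on a finite set $\mathcal X\times\mathcal Y\times\mathcal Z$. In a scheme of blocklength $n$, Alice, Bob and Eve receive $X^n$, $Y^n$ and $Z^n$, drawn from $p^{\otimes n}$. Alice and Bob have independent private seeds and take turns sending messages from countable sets. The discussion stops at an almost surely finite time that is determined by the messages. Eve sees the transcript $W$. Alice and Bob then output $K_A$ and $K_B$, which take values in a countable set $\mathcal K$.

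For fixed $w,a,b$, the event $\{W=w,K_A=a,K_B=b\}$ is the intersection of a condition on Alice's input and seed with a condition on Bob's. Hence there are nonnegative functions $\alpha_w,\beta_w$ such that
\begin{equation}\label{eq:rect}
\mathbb P\{W=w,K_A=a,K_B=b\mid x^n,y^n,z^n\}=\alpha_w(x^n,a)\,\beta_w(y^n,b).
\end{equation}

The \emph{secret key capacity} $S(p)$ is the supremum of $\liminf_n\frac1nH(K_A)$ over sequences of schemes with $\log|\mathcal K|=O(n)$, $\mathbb P\{K_A\ne K_B\}\to0$ and $\frac1nI(K_A;Z^n,W)\to0$. Strong secrecy gives the same value~\cite{mw00}. We will use the lower bound $S(p)\ge I(X;Y)-I(X;Z)$ of~\cite{maurer,ac}.

We also consider the variable-length keys of~\cite{la}, with $Z^n$ added to Eve's view. Alice and Bob both compute a length $L$ and output $K_A,K_B\in[2^L]$. Given any possible value of $L$, the law of $(K_A,K_B,Z^n,W)$ must be within total variation distance $\epsilon$ of the law in which $K_A=K_B$ is uniform and independent of $(Z^n,W)$. The supremum of $\mathbb E[L]$ is denoted by $L^*_\epsilon(p^{\otimes n})$.

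The Gohari--Anantharam bound~\cite{ga} states that $S(p)\le\Psi(p)$, where
\begin{equation}\label{eq:psi}
\Psi(p):=\inf_J\Bigl\{I(X;Y|J)+\max_{(U,U')-(X,Y)-(Z,J)}\bigl[I(U;J|U')-I(U;Z|U')\bigr]\Bigr\}
\end{equation}
and all auxiliary variables are finite. If some separator $J$ has the property that $p_{Z|X,Y}$ is less noisy than $p_{J|X,Y}$, then $\Psi(p)=0$.

\medskip
Our sources have the following form. Let $\mathcal V$ be a finite set of letters, let $\mathcal X=\mathcal Y=\mathcal V\cup\{\emp\}$, and let $\mu$ be a nonzero symmetric matrix on $\mathcal X\times\mathcal Y$ with nonnegative entries. In the \emph{concatenation source} with weights $\mu$, the probability of $(X,Y)=(x,y)$ is proportional to $\mu(x,y)$, and
\[
Z=X\Vert Y.
\]
Thus Eve knows $(X,Y)$, except that when she sees a single letter she does not know who holds it.

Let $\mathcal B_k$ be the set of symmetric $k\times k$ matrices with unit diagonal and entries in $[-1,1]$. For $C\in\mathcal B_k$, let $p_C$ be the concatenation source with $\mathcal V=[k]\times\{\pm1\}$ and
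\[
\mu(\emp,\emp)=1,\qquad \mu\bigl((s,a),\emp\bigr)=\tfrac12,\qquad \mu\bigl((s,a),(t,b)\bigr)=\tfrac14(1+ab\,C_{st}).
\]
This is the record of a Bell experiment. Each party independently and uniformly either picks one of $k$ settings or abstains. Outcomes are unbiased signs, and the outcomes for settings $s$ and $t$ have correlation $C_{st}$. The \emph{local} and \emph{quantum} sets are
\[
\mathcal L_k:=\operatorname{conv}\bigl\{\sigma\sigma^\T:\sigma\in\{\pm1\}^k\bigr\}\;\subseteq\;\mathcal Q_k:=\{C\in\mathcal B_k:C\succeq0\}.
\]
By Tsirelson's theorem~\cite{tsirelson}, $\mathcal Q_k$ consists of exactly those matrices in $\mathcal B_k$ that arise from local measurements on an entangled state. The source $p_C$ is an ordinary classical source for every $C\in\mathcal B_k$, quantum or not.

\section{Main Results}\label{sec:main}

Our main result identifies the sources $p_C$ that yield a key.

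\begin{thm}\label{thm:main}
For every $k\ge1$ and $C\in\mathcal B_k$,
\begin{align*}
S(p_C)=0&\iff C\in\mathcal Q_k,\\
\Psi(p_C)=0&\iff C\in\mathcal L_k.
\end{align*}
Moreover, if $C\in\mathcal Q_k$, then $L^*_\epsilon(p_C^{\otimes n})=0$ for all $n$ and all $\epsilon<1/6$.
\end{thm}

The two sets differ already for three settings, where Alice and Bob have seven symbols each.

\begin{cor}\label{cor:three}
Let $k=3$ and $C_{st}=-c$ for $s\ne t$, where $0\le c\le1$. Then $S(p_C)=0$ if and only if $c\le1/2$, whereas $\Psi(p_C)=0$ if and only if $c\le1/3$.
\end{cor}

Indeed, the eigenvalues of $C$ are $1-2c$ and $1+c$. Every $\sigma\in\{\pm1\}^3$ satisfies $\sigma_1\sigma_2+\sigma_1\sigma_3+\sigma_2\sigma_3\ge-1$, so $C\in\mathcal L_3$ forces $c\le1/3$. A uniform nonconstant $\sigma$ gives $c=1/3$, a uniform $\sigma$ gives $c=0$, and mixtures give the values in between. For $1/3<c\le1/2$ the capacity is therefore zero, although Eve is not less noisy than any separator.

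The condition $C\succeq0$ is known to follow from physical principles such as macroscopic locality~\cite{nw}. Theorem~\ref{thm:main} shows that it is also the exact condition for a purely classical cryptographic task to be impossible.

We prove the theorem through four lemmas. The first applies to arbitrary finite sources and uses the following substitute for a separator.

\begin{defn}[Operator model]\label{def:model}
An \emph{operator model} of a source $p$ consists of $d\times d$ matrices $A_x\succeq0$, $B_y\succeq0$ and $\Xi_z$, with $\tr\Xi_z=1$ for all $z$, such that for all $x,y$,
\begin{gather}
\tr(A_xB_y)=p(x,y),\label{eq:m1}\\
\sum_zp(x,y,z)\bigl(\tr(T\Xi_z)\bigr)^2\le\tr(TA_xT^\T B_y)\quad\text{for every $d\times d$ matrix $T$.}\label{eq:m2}
\end{gather}
\end{defn}

If $Z$ is itself a separator, then the diagonal matrices $A_x=\operatorname{diag}(p(x,z))_z$ and $B_y=\operatorname{diag}(p(y|z))_z$, with the coordinate projectors as $\Xi_z$, form a model. In general the matrices need not commute, and $\Xi_z$ need not be symmetric or positive.

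\begin{lem}\label{lem:conv}
Suppose that $p$ has an operator model. In every scheme of every blocklength, Eve has a guess $\hat K=\hat K(Z^n,W)$ such that, almost surely,
\begin{equation}\label{eq:guess}
\mathbb P\{\hat K\ne K_A\mid W\}\le2\,\mathbb P\{K_A\ne K_B\mid W\}.
\end{equation}
Consequently $S(p)=0$, and $L^*_\epsilon(p^{\otimes n})=0$ for all $n$ and all $\epsilon<1/6$.
\end{lem}

\begin{IEEEproof}
We first show that models tensorize. Regard $T$ as a vector with entries $T_{ij}$, and let $\xi_z$ be the vector with entries $(\Xi_z)_{ji}$. Then~\eqref{eq:m2} reads
\[
0\preceq\sum_zp(x,y,z)\,\xi_z\xi_z^\T\preceq B_y\otimes A_x.
\]
If $0\preceq S_i\preceq Q_i$ for $i=1,2$, then $S_1\otimes S_2\preceq Q_1\otimes S_2\preceq Q_1\otimes Q_2$. Traces multiply under tensor products. Hence the tensor product of models of two sources is a model of their product. In particular $p^{\otimes n}$ has a model, and it suffices to prove~\eqref{eq:guess} for $n=1$.

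Fix a transcript $w$ of positive probability, and let $\alpha,\beta$ be the functions in~\eqref{eq:rect}. Fix a bounded function $f:\mathcal K\to\mathbb R$, and define
\[
M_i:=\sum_{x,a}\alpha(x,a)f(a)^iA_x\quad(i=0,1,2),\qquad T:=M_1M_0^+.
\]
A vector annihilated by $M_0$ is annihilated by each of its positive semidefinite summands, and hence by $M_1$. Therefore $TM_0=M_1=M_0T^\T$. Expanding and using this identity gives
\begin{align*}
\Delta:=\sum_{x,a}\alpha(x,a)\bigl(f(a)I-T\bigr)A_x\bigl(f(a)I-T\bigr)^\T=M_2-TM_0T^\T.
\end{align*}
For every real number $\gamma$ it also gives
\begin{equation}\label{eq:schur}
\sum_{x,a}\alpha(x,a)\bigl(f(a)-\gamma\bigr)^2A_x=M_2-2\gamma M_1+\gamma^2M_0=\Delta+(T-\gamma I)M_0(T-\gamma I)^\T\succeq\Delta.
\end{equation}

Let Eve estimate $f(K_A)$ by $\hat f(Z):=\tr(T\Xi_Z)$. Since $\tr\Xi_z=1$, we have $f(a)-\hat f(z)=\tr((f(a)I-T)\Xi_z)$. Hence
\begin{align*}
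\mathbb E\bigl[(f(K_A)-\hat f(Z))^2\,\mathbf 1\{W=w\}\bigr]
&=\sum_{x,a,y,b}\alpha(x,a)\beta(y,b)\sum_zp(x,y,z)\bigl(\tr((f(a)I-T)\Xi_z)\bigr)^2\\
&\stackrel{(a)}{\le}\sum_{y,b}\beta(y,b)\tr(\Delta B_y)\\
&\stackrel{(b)}{\le}\sum_{x,a,y,b}\alpha(x,a)\beta(y,b)\bigl(f(a)-f(b)\bigr)^2\tr(A_xB_y)\\
&\stackrel{(c)}{=}\mathbb E\bigl[(f(K_A)-f(K_B))^2\,\mathbf 1\{W=w\}\bigr].
\end{align*}
Here (a) is~\eqref{eq:m2} applied to $f(a)I-T$, (b) is~\eqref{eq:schur} with $\gamma=f(b)$ together with $B_y\succeq0$, and (c) is~\eqref{eq:m1}. The same bound then holds for the conditional expectation of $f(K_A)$ given $(Z,W)$, which minimizes the mean squared error.

Let $\pi_a:=\mathbb P\{K_A=a\mid Z,W\}$. Take $f$ to be the indicator of $a$ and sum over $a\in\mathcal K$ to obtain
\[
\mathbb E\Bigl[\sum_a\pi_a(1-\pi_a)\Bigm|W\Bigr]\le2\,\mathbb P\{K_A\ne K_B\mid W\}.
\]
Since $\sum_a\pi_a(1-\pi_a)\ge1-\max_a\pi_a$, the maximum a posteriori guess satisfies~\eqref{eq:guess}.

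For a sequence of schemes as in the definition of $S(p)$, Fano's inequality gives
\[
H(K_A|Z^n,W)\le1+2\,\mathbb P\{K_A\ne K_B\}\log|\mathcal K|=o(n).
\]
Hence $H(K_A)=o(n)$ and $S(p)=0$.

For a variable-length scheme, let Alice announce $L$ at the end. This does not change the conditional laws given $L$. Suppose that $L=l\ge1$ with positive probability. Then $\mathbb P\{K_A\ne K_B\mid L=l\}\le\epsilon$, so~\eqref{eq:guess} gives $\mathbb P\{\hat K=K_A\mid L=l\}\ge1-2\epsilon$. Closeness to the ideal law bounds this probability above by $2^{-l}+\epsilon\le\frac12+\epsilon$. Therefore $\epsilon\ge1/6$.
\end{IEEEproof}

\medskip
Concatenation sources have models for a simple reason. If $\emp$ is represented by the identity matrix, then the product of Alice's and Bob's matrices depends only on $X\Vert Y$.

\begin{lem}\label{lem:model}
Let $p$ be the concatenation source with weights $\mu$. Suppose there are $\tau>0$ and $d\times d$ matrices $M_v\succeq0$ such that, for all $u,v\in\mathcal V$,
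\begin{equation}\label{eq:quantum}
\tau d\le\mu(\emp,\emp),\qquad\tau\tr M_v=\mu(v,\emp),\qquad\tau\tr(M_uM_v)\le\mu(u,v).
\end{equation}
Then $p$ has an operator model.
\end{lem}

\begin{IEEEproof}
Rescale $\mu$ and $\tau$ so that $\mu(x,y)=p(x,y)$, and let $M_\emp:=I$. The numbers $\delta(x,y):=p(x,y)-\tau\tr(M_xM_y)$ are nonnegative, and they vanish at $(v,\emp)$ and $(\emp,v)$. Define
\[
A_x:=M_x\oplus\operatorname{diag}\bigl(\mathbf 1\{x'=x\}\bigr)_{(x',y')},\qquad
B_y:=\tau M_y\oplus\operatorname{diag}\bigl(\mathbf 1\{y'=y\}\,\delta(x',y')\bigr)_{(x',y')},
\]
where $(x',y')$ ranges over $\mathcal X\times\mathcal Y$. Then~\eqref{eq:m1} holds, and
\[
A_vB_\emp=\tau M_v\oplus0=A_\emp B_v.
\]
Hence $\Xi_{x\Vert y}:=A_xB_y/p(x,y)$ is well defined and has unit trace whenever $p(x,y)>0$. For values $z$ of probability zero, let $\Xi_z$ be any matrix of unit trace. The Cauchy--Schwarz inequality for the matrices $B_y^{1/2}TA_x^{1/2}$ and $B_y^{1/2}A_x^{1/2}$ gives
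\[
\bigl(\tr(TA_xB_y)\bigr)^2\le\tr(TA_xT^\T B_y)\,\tr(A_xB_y).
\]
This is~\eqref{eq:m2} when $p(x,y)>0$. When $p(x,y)=0$, the left side of~\eqref{eq:m2} is zero and the right side is nonnegative.
\end{IEEEproof}

\medskip
Next we give the scheme that produces a key.

\begin{lem}\label{lem:ach}
Let $p_1,\ldots,p_n$ be concatenation sources with letter sets $\mathcal V_i$ and weights $\mu_i$, and write $\boldsymbol\mu:=\mu_1\otimes\cdots\otimes\mu_n$. For a function $h:\mathcal V_1\times\cdots\times\mathcal V_n\to[0,1]$, let
\[
m:=\sum_vh(v)\,\boldsymbol\mu(v,\emp^n),\qquad Q:=\sum_{u,v}h(u)h(v)\,\boldsymbol\mu(u,v),\qquad\Lambda:=\boldsymbol\mu(\emp^n,\emp^n).
\]
If $m^2>Q\Lambda$, then $S(p_1\otimes\cdots\otimes p_n)>0$.
\end{lem}

\begin{IEEEproof}
Taking $r$ copies of the product source and the function $h^{\otimes r}$ raises $\rho:=Q\Lambda/m^2$ to the power $r$. So we may assume that $\rho\le1/10$.

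Consider a block made of two samples of the product source. Alice rejects the block unless she holds $(v,\emp^n)$ or $(\emp^n,v)$, where $v$ is a sequence of $n$ letters. In these two cases she accepts with probability $h(v)$, and she sets $K_A=0$ and $K_A=1$ respectively. Bob does the same, but sets $K_B=1$ and $K_B=0$ respectively. They announce only whether they accept.

Each outcome with $K_A=K_B$ has weight $m^2>0$, and each outcome with $K_A\ne K_B$ has weight $Q\Lambda$. Condition on both parties accepting. Then $K_A$ is uniform, and $N:=K_A\oplus K_B$ is independent of $K_A$ and equals $1$ with probability $\delta=\rho/(1+\rho)\le1/11$.

Let $\mathbf Z$ be Eve's observation of the block. If $N=0$, then $\mathbf Z$ is a pair $(v,v')$ of sequences of letters. By the symmetry of $\boldsymbol\mu$, its law is proportional to $h(v)\boldsymbol\mu(v,\emp^n)\,h(v')\boldsymbol\mu(v',\emp^n)$ for both values of $K_A$. Hence $I(K_A;\mathbf Z)\le I(K_A;\mathbf Z|N)\le\delta$, and
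\[
I(K_A;K_B)-I(K_A;\mathbf Z)\ge1-H_{\mathrm b}(\delta)-\delta>0.
\]
A positive fraction of the blocks is accepted. Given the announcements, the accepted blocks form an i.i.d.\ source $(K_A,K_B,\mathbf Z)$ that is independent of the rejected ones. This source has positive capacity by the lower bound of~\cite{maurer,ac}.
\end{IEEEproof}

\medskip
The last lemma shows that $\Psi$ vanishes exactly under the commutative version of~\eqref{eq:quantum}. It uses the quantity
\[
\Psi_0(p):=\inf_J\bigl\{I(X;Y|J)+I(X,Y;J|Z)\bigr\}.
\]
As observed in~\cite{ag}, if $Z$ is a function of $(X,Y)$, then the choice $U=(X,Y)$, $U'=Z$ in~\eqref{eq:psi} gives $\Psi(p)\ge\Psi_0(p)$.

\begin{lem}\label{lem:class}
For the concatenation source $p$ with weights $\mu$, the following are equivalent: (i) $\Psi(p)=0$; (ii) $\Psi_0(p)=0$; (iii) there are finitely many $\tau_j>0$ and $g_j:\mathcal V\to[0,\infty)$ such that, for all $u,v\in\mathcal V$,
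\begin{equation}\label{eq:classical}
\sum_j\tau_j\le\mu(\emp,\emp),\qquad\sum_j\tau_jg_j(v)=\mu(v,\emp),\qquad\sum_j\tau_jg_j(u)g_j(v)\le\mu(u,v).
\end{equation}
\end{lem}

\begin{IEEEproof}
We have just seen that (i) implies (ii).

Assume (ii). For a probability mass function $q$ supported on the support of $p_{X,Y}$, let
\[
\phi(q):=I_q(X;Y)-H_q(X,Y|Z)-\sum_{x,y}q(x,y)\log p_{X,Y|Z}(x,y\mid x\Vert y).
\]
The objective in $\Psi_0$ equals $\mathbb E[\phi(p_{X,Y|J})]$. The function $\phi$ is continuous on a compact simplex, so the convex hull of its graph is compact, and the infimum is attained by a finite $J$. For this $J$, both $X-J-Y$ and $(X,Y)-Z-J$ are Markov chains.

It follows that $\mu=\sum_jR_j$, where $R_j(x,y):=\mu(x,y)\,p_{J|X,Y}(j|x,y)$ is nonnegative, has rank at most one, and satisfies $R_j(v,\emp)=R_j(\emp,v)$. If $R_j(\emp,\emp)=0$, then
\[
R_j(v,\emp)^2=R_j(\emp,\emp)R_j(v,v)=0
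\]
for all $v$, and we discard $j$. Otherwise let $\tau_j:=R_j(\emp,\emp)$ and $g_j(v):=R_j(v,\emp)/\tau_j$, so that $R_j(u,v)=\tau_jg_j(u)g_j(v)$. This gives~\eqref{eq:classical}.

Assume (iii), and set $g_j(\emp):=1$. The matrix $\mu-\sum_j\tau_jg_jg_j^\T$ is nonnegative and vanishes at $(v,\emp)$ and $(\emp,v)$. Writing it as a sum of matrices with one nonzero entry, we obtain $\mu=\sum_jR_j$, with each $R_j$ nonnegative, of rank one, and satisfying $R_j(v,\emp)=R_j(\emp,v)$. Let $\mathbb P\{X=x,Y=y,J=j\}$ be proportional to $R_j(x,y)$. Then $X-J-Y$ and $(X,Y)-Z-J$ are Markov chains. Both terms in~\eqref{eq:psi} vanish, the second by data processing. This gives (i).
\end{IEEEproof}

\medskip
We can now prove the theorem.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Suppose that $C\succeq0$, and write $C_{st}=\langle u_s,u_t\rangle$ with unit vectors $u_s\in\mathbb R^k$. We use Tsirelson's construction. Let $d=2^k$ and
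\[
\Gamma_i:=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(i-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I_2^{\otimes(k-i)},\qquad i\in[k].
\]
These matrices are symmetric and traceless, square to $I$, and anticommute. Hence
\[
M_{(s,a)}:=\frac12\Bigl(I+a\sum_iu_s(i)\Gamma_i\Bigr)
\]
is an orthogonal projector with $\tr M_{(s,a)}=d/2$ and $\tr(M_{(s,a)}M_{(t,b)})=d(1+ab\,C_{st})/4$. Thus~\eqref{eq:quantum} holds with $\tau=1/d$. Lemmas~\ref{lem:model} and~\ref{lem:conv} give $S(p_C)=0$ and the claim about $L^*_\epsilon$.

Suppose instead that $c^\T Cc<0$ for some vector $c$, which we scale to lie in $[-1,1]^k$. Apply Lemma~\ref{lem:ach} with $n=1$ and $h(s,a)=(1+ac_s)/2$. We get
\[
m=\frac k2,\qquad Q=\frac{k^2+c^\T Cc}4<m^2,\qquad\Lambda=1.
\]
Hence $S(p_C)>0$.

If $C\in\mathcal L_k$, write $C=\sum_j\tau_j\sigma_j\sigma_j^\T$ as a convex combination in which $\sigma$ and $-\sigma$ have equal weight. Then $g_j(s,a):=\mathbf 1\{\sigma_j(s)=a\}$ satisfies~\eqref{eq:classical}, and so $\Psi(p_C)=0$.

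Conversely, assume~\eqref{eq:classical}. Fix $s$, and let $\ell_j:=g_j(s,1)+g_j(s,-1)$. Then
\[
\sum_j\tau_j\le1,\qquad\sum_j\tau_j\ell_j=1,\qquad\sum_j\tau_j\ell_j^2\le1.
\]
Therefore $\sum_j\tau_j(\ell_j-1)^2\le0$, so every $\ell_j$ equals $1$ and $\sum_j\tau_j=1$. Since $\mu((s,1),(s,-1))=0$, we also have $g_j(s,1)g_j(s,-1)=0$. Thus $g_j(s,a)=\mathbf 1\{\sigma_j(s)=a\}$ for some sign $\sigma_j(s)$. For fixed $s,t$, the last condition in~\eqref{eq:classical} becomes
\[
\sum_j\tau_j\mathbf 1\{\sigma_j(s)=a,\ \sigma_j(t)=b\}\le\tfrac14(1+ab\,C_{st}),\qquad a,b\in\{\pm1\}.
\]
Both sides sum to $1$ over $(a,b)$, so equality holds throughout. Hence $C=\sum_j\tau_j\sigma_j\sigma_j^\T\in\mathcal L_k$.
\end{IEEEproof}

\section{Thresholds from Graphs}\label{sec:graph}

The same lemmas connect key agreement with zero-error communication, and show how far the Gohari--Anantharam threshold can be from the true one. Let $G$ be a graph with vertex set $\mathcal V$, and write $u\simeq v$ if $u$ and $v$ are equal or adjacent. For $\lambda>0$, let $p_{G,\lambda}$ be the concatenation source with
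\[
\mu(\emp,\emp)=\lambda,\qquad\mu(v,\emp)=1,\qquad\mu(u,v)=\mathbf 1\{u\simeq v\}.
\]
We need three graph parameters.
\begin{itemize}
\item The \emph{Shannon capacity} $\Theta(G)$ is the supremum of $|\mathcal I|^{1/n}$ over all $n$ and all independent sets $\mathcal I$ of the $n$-th strong power of $G$.
\item The \emph{fractional packing number} $\alpha^*(G)$ is the maximum of $\sum_v\omega(v)$ over functions $\omega\ge0$ whose sum on every clique is at most $1$. It is Shannon's upper bound on $\Theta(G)$~\cite{shannon}.
\item A \emph{$d/r$-representation} assigns to each vertex an orthogonal projector $\Pi_v$ of rank $r$ on $\mathbb R^d$, with $\Pi_u\Pi_v=0$ whenever $u\not\simeq v$. The infimum of $d/r$ is the \emph{projective rank} $\xi_f(\bar G)$ of the complement of $G$~\cite{mr}. Complex projectors give the same infimum, since they can be made real by doubling $d$ and $r$.
\end{itemize}

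\begin{thm}\label{thm:graph}
For every graph $G$ and every $\lambda>0$:
\begin{enumerate}
\item If $\lambda<\Theta(G)$, then $S(p_{G,\lambda})>0$.
\item If $\lambda\ge d/r$ for some $d/r$-representation, and in particular if $\lambda>\xi_f(\bar G)$, then $S(p_{G,\lambda})=0$.
\item $\Psi(p_{G,\lambda})=0$ if and only if $\lambda\ge\alpha^*(G)$.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
For the first part, take an independent set $\mathcal I$ of the $n$-th strong power with $|\mathcal I|>\lambda^n$, and let $h$ be its indicator. Lemma~\ref{lem:ach} applies with $m=Q=|\mathcal I|$ and $\Lambda=\lambda^n$. A key from $p_{G,\lambda}^{\otimes n}$ is also a key from $p_{G,\lambda}$.

For the second part, \eqref{eq:quantum} holds with $M_v=\Pi_v$ and $\tau=1/r$, because $\tr(\Pi_u\Pi_v)\le r\,\mathbf 1\{u\simeq v\}$.

For the third part, assume~\eqref{eq:classical}. The support $\mathcal S_j$ of $g_j$ is a clique, and $2g_j(v)\le\mathbf 1\{v\in\mathcal S_j\}+g_j(v)^2$. Multiply by $\tau_j\omega(v)$, where $\omega$ is an optimal fractional packing, and sum over $j$ and $v$. This gives $2\alpha^*(G)\le\lambda+\alpha^*(G)$.

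Conversely, linear programming duality gives cliques $\mathcal S_j$ and weights $\tau_j>0$ such that $\sum_j\tau_j=\alpha^*(G)$ and $\nu(v):=\sum_{j:v\in\mathcal S_j}\tau_j\ge1$ for all $v$. If $\lambda\ge\alpha^*(G)$, then $g_j(v):=\mathbf 1\{v\in\mathcal S_j\}/\nu(v)$ satisfies~\eqref{eq:classical}.
\end{IEEEproof}

\medskip
The first two parts meet for an infinite class of graphs. Let $\mathcal V$ be a finite set of nonzero vectors in $\mathbb R^d$ that contains an orthogonal basis, and let $u\simeq v$ if $\langle u,v\rangle\ne0$. The basis is an independent set of size $d$, and the projectors onto the vectors form a $d/1$-representation. Hence the capacity is zero exactly when $\lambda\ge d$.

For example, the Kochen--Specker set of~\cite{cabello} has 18 vectors in $\mathbb R^4$ forming nine orthogonal bases, with each vector in two of them. A clique meets each basis at most once, so it has at most four vertices. Thus the true threshold is $4$, while $\alpha^*(G)\ge9/2$. In high dimension the gap is exponential.

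\begin{cor}\label{cor:exp}
There is a constant $c>0$ with the following property. For every sufficiently large power of two $d$, let $G_d$ be the graph on $\{\pm1\}^d$ in which $u\simeq v$ if $\langle u,v\rangle\ne0$. Then $S(p_{G_d,\lambda})=0$ if and only if $\lambda\ge d$, whereas $\Psi(p_{G_d,\lambda})>0$ for all $\lambda<2^{cd}$.
\end{cor}

\begin{IEEEproof}
The rows of a Sylvester Hadamard matrix form an orthogonal basis in $\{\pm1\}^d$, which gives the first claim. Frankl and R\"odl~\cite{fr} proved that, for some $c>0$ and all large $d$ divisible by four, every subset of $\{\pm1\}^d$ without two orthogonal vectors has at most $2^{(1-c)d}$ elements. The constant function $\omega=2^{-(1-c)d}$ is therefore a fractional packing, and $\alpha^*(G_d)\ge2^{cd}$.
\end{IEEEproof}

\section{Products of Sources}\label{sec:prod}

Taking products makes the value of the Gohari--Anantharam bound large while the capacity stays zero. The second part of the following proposition is the superadditivity of $\Psi_0$, which is noted in~\cite{ag}.

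\begin{prop}\label{prop:prod}
Every finite product of sources with operator models has zero capacity. If $Z$ is a function of $(X,Y)$, then $\Psi(p^{\otimes n})\ge n\Psi_0(p)$. In particular, for $C\in\mathcal Q_k\setminus\mathcal L_k$ we have $S(p_C^{\otimes n})=0$ for all $n$, while $\Psi(p_C^{\otimes n})\to\infty$.
\end{prop}

\begin{IEEEproof}
The first claim holds because models tensorize, as shown in the proof of Lemma~\ref{lem:conv}. For the second, fix $J$ and let $J_i:=(J,X^{i-1},Y^{i-1})$. The chain rule gives $I(X^n;Y^n|J)\ge\sum_iI(X_i;Y_i|J_i)$. Since the samples are independent,
\[
I(X^n,Y^n;J|Z^n)=\sum_iI(X_i,Y_i;J_i,Z_{i+1},\ldots,Z_n|Z_i)\ge\sum_iI(X_i,Y_i;J_i|Z_i).
\]
Hence $\Psi(p^{\otimes n})\ge\Psi_0(p^{\otimes n})\ge n\Psi_0(p)$. Finally, $\Psi_0(p_C)>0$ for $C\notin\mathcal L_k$, by Theorem~\ref{thm:main} and Lemma~\ref{lem:class}.
\end{IEEEproof}

\medskip
Sources with operator models thus cannot activate one another. Theorem~\ref{thm:graph} does not determine the threshold when $\Theta(G)<\xi_f(\bar G)$, and this gap bears on whether activation of two zero-capacity sources is possible at all.

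\begin{prop}\label{prop:compl}
If $\lambda\lambda'<|\mathcal V|$, then $S(p_{G,\lambda}\otimes p_{\bar G,\lambda'})>0$.
\end{prop}

\begin{IEEEproof}
Two distinct vertices are nonadjacent in $G$ or in $\bar G$. Lemma~\ref{lem:ach} therefore applies to the indicator $h$ of $\{(v,v):v\in\mathcal V\}$, with $m=Q=|\mathcal V|$ and $\Lambda=\lambda\lambda'$.
\end{IEEEproof}

\medskip
Haemers~\cite{haemers} found a graph on 27 vertices with $\Theta(G)\Theta(\bar G)\le21$. For this graph, either a key can be distilled from one of $p_{G,\lambda}$ and $p_{\bar G,\lambda}$ at some $\lambda$ above the corresponding Shannon capacity, or two finite classical sources of zero capacity jointly yield a key. We do not know which alternative holds.

\end{document}
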